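\documentclass[12pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Bc}{\check{B}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LT}{\operatorname{LT}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}

\theoremstyle{plain}
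\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{defiA}{Definition}
\newtheorem*{quesA}{Question}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Degree bounds in $p$-adic Fourier theory]{Degree bounds for integer-valued polynomials in $p$-adic Fourier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an extension of $\mathbf{Q}_p$ of finite degree $d\geq 2$. For $d=2$ and $F$ unramified, Berger and Sprang showed that the bounded functions on the character variety of $o_F$ are measures if and only if the coefficients of certain Lubin--Tate power series span the integer-valued polynomials on $o_F$. By a recent theorem of Colovi\'c, both statements hold for every $F$. We make both of them effective, with optimal exponents. The first $n^{1+o(1)}$ coefficients of these power series span all integer-valued polynomials of degree $\leq n$. The number of Fourier coefficients of a distribution that must be integral, in order for it to agree with an integral measure in degree $\leq n$, is $n^{d-1+o(1)}$.
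\end{abstract}

\maketitle
\tableofcontents
\setlength{\baselineskip}{16pt}

\section{Introduction}

Let $F$ be a finite extension of $\Qp$ of degree $d\geq 2$, with uniformizer $\pi$ and Lubin--Tate group $\LT$. Let $\frX$ be the character variety of Schneider and Teitelbaum \cite{ST01}, and let $\Lambda_F(\frX)$ be the ring of $F$-rational functions on $\frX$ of norm at most $1$. Ardakov and Berger \cite{AB24} studied whether $\Lambda_F(\frX)=o_F\dcroc{o_F}$, and related this problem to the module $\Int$ of polynomials $P(T)\in F[T]$ with $P(o_F)\subset o_F$.

Two families of such polynomials are involved. The first consists of the $c_{g,k}(T)$ defined by $g([a](X))=\sum_k c_{g,k}(a)X^k$, where $g$ lies in the module $o_F\dcroc{X}^{\psi=0}$ of series such that $\sum_{[\pi](\eta)=0}g(X\oplus\eta)=0$. For the second, let
\[ G(X)=\exp(\Omega\log_{\LT}(X))=\sum_{k\geq0}P_k(\Omega)X^k \]
be a generator of $\Hom_{o_{\Cp}}(\LT,\mathbf{G}_{\mathrm m})$, with $P_k\in F[T]$ of degree $k$. Applying some $h\in\Hom_{o_F}(o_{\Cp},o_F)$ to the coefficients of $P_k(\Omega T)$ gives a polynomial $h(P_k(\Omega T))\in\Int$.

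\begin{defiA}
Let $\Pol^\psi_{\leq N}$ be the $o_F$-span of the $c_{g,k}$ with $g\in o_F\dcroc{X}^{\psi=0}$ and $k\leq N$. Let $\Bc_{\leq N}$ be the $o_F$-span of the $h(P_k(\Omega T))$ with $k\leq N$. Let $s_\psi(n)$ be the least $N$ such that $\Int_{\leq n}\subset\Pol^\psi_{\leq N}$, and let $s(n)$ be the least $N$ such that $\Int_{\leq n}\subset\Bc_{\leq N}$.
\end{defiA}

Here $\Int_{\leq n}$ is the part of $\Int$ of degree $\leq n$. The function $s$ has a direct meaning in Fourier theory. If $\mu$ is a linear form on $F[T]$, for instance a distribution on $o_F$, its Fourier transform is $\hat\mu(X)=\sum_k\mu(P_k(\Omega T))X^k$. Then $s(n)$ is the least $N$ with the following property: \emph{if $\mu$ is $F$-valued and $\hat\mu$ is integral modulo $X^{N+1}$, then $\mu$ agrees with an element of $o_F\dcroc{o_F}$ on polynomials of degree $\leq n$.}

By corollary 4.2.19 of \cite{AB24}, we have $\Lambda_F(\frX)=o_F\dcroc{o_F}$ if and only if every $s(n)$ is finite. The main theorem of Berger and Sprang \cite{BS25} says that if $F=\QQ_{p^2}$, this is equivalent to the finiteness of every $s_\psi(n)$. Their proof shows that $s=s_\psi$ in this case. In \S5 of \cite{BS25}, they compute numerically a function $s_0$, which is related to ours by $s_\psi(n)=\max_{m\leq n}s_0(m)$.

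The equality $\Lambda_F(\frX)=o_F\dcroc{o_F}$ has since been proved by Berger, Sprang and Steingart \cite{BSS26} for $d=2$, and by Colovi\'c \cite{Clv26} for all $F$. Hence $s$ and $s_\psi$ are finite. The method of \cite{BSS26} gives estimates on affinoids but is specific to $d=2$, and that of \cite{Clv26} passes to the limit at the boundary of $\frX$. Neither paper addresses the following question.

\begin{quesA}
How fast do $s_\psi(n)$ and $s(n)$ grow?
\end{quesA}

We determine both exponents of growth, for every $F$.

\begin{theoA}
There is a constant $C=C(F)$ such that for all $n\geq3$,
\[ n\leq s_\psi(n)\leq n(\log n)^C. \]
\end{theoA}

\begin{theoB}
There is a constant $C=C(F)$ such that for all $n\geq3$,
\[ C^{-1}n^{d-1}\leq s(n)\leq n^{d-1}\exp\bigl(C(\log\log n)^2\bigr). \]
\end{theoB}

The upper bound in theorem B contains Colovi\'c's theorem, which we do not use, and the lower bound shows that its exponent cannot be improved. The two theorems also show that the equality $s=s_\psi$ behind the criterion of \cite{BS25} fails, by a factor $n^{d-2+o(1)}$, as soon as $d\geq3$. We do not know whether $s_\psi(n)=O(n)$, or whether $s(n)=O(n^{d-1})$.

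Theorem A is proved by approximating the indicator function of $o_F^\times$ by polynomials of small degree in $[a](X)/X$. The proof of theorem B rests on an estimate (theorem \ref{main}) for the Fourier transform of the restriction of a measure to a coset of $p^jo_F$. The Galois action on the coefficients of $\hat\mu$ reproduces translation by torsion points. At torsion points of $\frX$, this principle is also the key to \cite{Clv26}. We use it over a whole disk, where it shows that the translates of $\hat\mu$ form an integral function on a family of finite flat group schemes. The Hodge--Tate map of this family is given by quasi-logarithms. A zero estimate for quasi-logarithms then controls the fibres over a smaller disk, and it is the source of the exponent $d-1$. The remaining denominators are removed by an interpolation argument that comes from Arsovski's work \cite{Ars21} on the Kakeya problem.

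\section{Notation}

We write $d=ef$, where $e$ is the ramification index of $F$, and we put $q=p^f$, $Q=p^d$ and $r=1/(e(q-1))\leq1/2$. The valuation $v$ on $\Cp$ satisfies $v(p)=1$. The letter $c$ denotes a positive constant that depends only on $F$ and on choices fixed once and for all. Its value may change from line to line. A measure is a bounded $F$-valued measure on $o_F$.

The modules defined above do not depend on the coordinate $X$. We choose it so that $L(X):=\log_{\LT}(X)=\sum_{k\geq0}X^{q^k}/\pi^k$. The inverse series $\exp_{\LT}(Y)$ converges and preserves valuations for $v(Y)>r$, and $\exp_{\LT}(pY)\in p\cdot o_F\langle Y\rangle$.

For $l\geq0$, let $D_l$ be the closed disk $v(X)\geq r/Q^l$, and let $v_l$ be its Gauss valuation. This disk is a subgroup of $\LT$ that contains $\LT[p^l]$, and $[p]$ maps $D_{l+1}$ onto $D_l$. We have $v_l(L)\geq-l$, and $v([p^{l+1}](x))\geq1$ for $x\in D_l$. If $u=u_0+u_1$ with $u_0\in o_F$ and $v(u_1)\geq l+1$, then
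\[ [u](X):=\exp_{\LT}(uL(X))=[u_0](X)\oplus\exp_{\LT}(u_1L(X)) \]
is an endomorphism of $D_l$. It is an automorphism if $u$ is a unit.

Let $K$ be the completion of the maximal unramified extension of $F$. Choose generators $Z_l$ of $\LT[p^l]$ with $[p](Z_{l+1})=Z_l$, and let $K_l=K(Z_l)$. The different of $K_l/K$ has valuation at most $l$. Let $\chi_\pi$ be the Lubin--Tate character and let $\tau=\chi_{\mathrm{cyc}}\chi_\pi^{-1}$. We have $v(\Omega)=1/(p-1)-r$ and $g(\Omega)=\tau(g)\Omega$ for $g\in G_F$. On $G_K$, we have $\tau=\prod_{\sigma\neq\id}\sigma\circ\chi_\pi$, where $\sigma$ runs through the embeddings of $F$ into $\Cp$ (see \cite{ST01} and \S2.6 of \cite{AB24}).

\section{$p$-adic Fourier theory}

By \cite{ST01}, the map $\mu\mapsto\hat\mu=\mu(\exp(T\Omega L(X)))$ identifies the $\Cp$-valued locally $F$-analytic distributions on $o_F$ with the functions on the open unit disk. The characters of $o_F/p^jo_F$ are the maps $a\mapsto G([a](\zeta))$ with $\zeta\in\LT[p^j]$.

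Let $\mu[a,j]$ be the restriction of $\mu$ to $a+p^jo_F$, and let $\mu_{a,j}$ be its image under $x\mapsto(x-a)/p^j$. We have
\begin{equation}\label{restr}
\widehat{\mu[a,j]}(X)=Q^{-j}\sum_{\zeta\in\LT[p^j]}G([-a](\zeta))\,\hat\mu(X\oplus\zeta)=G([a](X))\,\hat\mu_{a,j}([p^j](X)).
\end{equation}
In particular, $v_l(\hat\mu_{a,j})=v_{l+j}(\widehat{\mu[a,j]})\geq v_{l+j}(\hat\mu)-dj$.

We always argue by duality. A polynomial lies in a finitely generated $o_F$-submodule of $F[T]_{\leq N}$ if and only if every linear form that is integral on the submodule is integral on the polynomial. The Banach space $\Cp$ has an orthonormal basis over $F$, so that
\begin{equation}\label{dual}
\mu(\Bc_{\leq N})\subset o_F\iff\hat\mu\text{ is integral modulo }X^{N+1}.
\end{equation}
If $h\in\Hom_{o_F}(o_{\Cp},o_F)$, then $g=h(G)$ satisfies $\psi(g)=0$ and $c_{g,k}=h(P_k(\Omega T))$. Hence $\Bc_{\leq N}\subset\Pol^\psi_{\leq N}$, as in remark 3.5 of \cite{BS25}. Taking $h(1)=1$ gives a $g\in o_F\dcroc{X}^{\psi=0}$ with $g(0)=1$. Finally, $\Int_{\leq N}$ is a saturated submodule of finite rank of $C^0(o_F,o_F)$, so every $o_F$-valued linear form on it extends to an element of $o_F\dcroc{o_F}$.

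\begin{lemm}\label{lagrange}
If $P\in\Int_{<q^m}$ and $a\in o_F$, then $P(a+\pi^mT)\in o_F[T]$, and this polynomial is constant modulo $\pi$.
\end{lemm}

\begin{proof}
By interpolation at a set of representatives $b$ of $o_F/\pi^m$, we can assume that $P=\prod_{b\neq b_0}(T-b)/(b_0-b)$. The Gauss valuation of $P(a+\pi^mT)$ is then $m/e-\min(m/e,v(a-b_0))$. This is positive unless $a\equiv b_0\bmod\pi^m$, in which case every factor is $1$ modulo $\pi$.
\end{proof}

\begin{lemm}\label{todeg}
If $j\geq1$ and $v_0(\hat\mu_{a,j})\geq-H$ for all $a\in o_F$, then $v(\mu(P))\geq-H$ for all $P\in\Int_{<Q^{j-1}}$.
\end{lemm}

\begin{proof}
Let $\nu=\mu_{a,j}$. The series $\hat\nu(\exp_{\LT}(Y))=\sum_i\nu(T^i)\Omega^iY^i/i!$ has valuation $\geq-H$ for $v(Y)>r$. Since $v(\Omega)+r\leq1$, we get $v(\nu(p^iT^i))\geq-H$. By lemma \ref{lagrange}, we have $P(a+p^jT)\in o_F[pT]$.
\end{proof}

\begin{lemm}\label{apriori}
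Let $N\geq2$. A linear form $\mu$ on $F[T]_{\leq N}$ that is integral on $\Bc_{\leq N}$ extends to a measure with values in $p^{-H}o_F$, where $H\leq c\log N$.
\end{lemm}

\begin{proof}
The truncation of $\hat\mu$ lies in $o_{\Cp}[X]$. It is the Fourier transform of a distribution that agrees with $\mu$ on $F[T]_{\leq N}$. Take the least $j$ with $Q^{j-1}>N$. By \eqref{restr}, lemma \ref{todeg} applies with $H=dj$.
\end{proof}

The next lemma removes one denominator at a time. Its proof is a version of the discrete valuation Schwartz--Zippel lemma of \cite{Ars21}.

\begin{lemm}\label{clean}
Let $h\geq1$ and let $0\leq k<m$ be such that $p^{m-k}>dem$. If $\mu(\Bc_{<Q^m})\subset o_F$ and $\mu(\Int_{<Q^m})\subset\pi^{-h}o_F$, then $\mu(\Int_{<Q^k})\subset\pi^{1-h}o_F$.
\end{lemm}

\begin{proof}
Choose $\nu\in o_F\dcroc{o_F}$ that agrees with $\pi^h\mu$ on $\Int_{<Q^m}$. Then $\hat\nu\in(\pi,X^{Q^m})\,o_{\Cp}\dcroc{X}$, so $v(\hat\nu(\zeta))\geq1/e$ for all $\zeta\in\LT[p^m]$. Using a $\Zp$-basis of $o_F$, write $\nu=\sum_\alpha\nu_\alpha Y^\alpha\in o_F\dcroc{Y_1,\dots,Y_d}$. Let $\epsilon$ be a primitive $p^m$-th root of unity. We have just seen that $\nu$ has valuation $\geq1/e$ at every point $(\epsilon^{i_1}-1,\dots,\epsilon^{i_d}-1)$.

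Take $\alpha$ with $\alpha_1,\dots,\alpha_d<p^k$, and form the divided difference of $\nu$ at the nodes with $0\leq i_t\leq\alpha_t$. It is congruent to $\nu_\alpha$ modulo $\MM_{\Cp}$. In each variable, the denominators that occur have valuation at most $\sum_{0<i<p^k}v(\epsilon^i-1)=kp^{k-m}$. The divided difference therefore has valuation at least $1/e-dkp^{k-m}>0$. Hence $\nu\in(\pi,Y_1^{p^k},\dots,Y_d^{p^k})$, which means that $\nu(a+p^ko_F)\in\pi o_F$ for all $a$. We conclude by lemma \ref{lagrange}.
\end{proof}

We can already prove one half of theorem B.

\begin{prop}\label{lower}
We have $s(n)\geq n^{d-1}/c$.
\end{prop}

\begin{proof}
As $s$ is increasing, we can assume that $n=Q^j-1$ with $j$ large. Let $l=(d-1)j-2$ and let $F_l$ be the extension of $F$ cut out by $\tau\bmod p^l$. It is contained in $K_l$, so its different has valuation at most $l$. By Ax's theorem \cite{Ax70}, there is an $\Omega'\in F_l$ with $v(\Omega'-\Omega)\geq l-2$.

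Define $\mu':F[T]\to F_l$ by $\mu'(\exp(T\Omega'L(X)))=X^n$. If $g\in G_F$, the Fourier transform of $g\circ\mu'$ is $[\Omega/g(\Omega')](X)^n$, which is bounded by $1$ on $D_{l-c}$. For $y\in o_{F_l}$, the $F$-valued form $\mu=p\Tr_{F_l/F}(y\mu')$ therefore satisfies $v_{l-c}(\hat\mu)\geq1$. Hence $\hat\mu$ is integral modulo $X^{Q^{l-c}}$.

The form $\mu'$ vanishes in degree $<n$, and $\mu'(T^n)=n!/\Omega'^n$. Let $P\in\Int$ be one of the Lagrange polynomials of the proof of lemma \ref{lagrange}, with $m=ej$. It has degree $n$, and its leading coefficient has valuation $j-nr$. Since $v(n!)=n/(p-1)-dj$, we find that $v(\mu'(P))=-(d-1)j$. For a suitable $y$, we then have $v(\mu(P))\leq1+l-(d-1)j<0$. By \eqref{dual}, $s(n)\geq Q^{l-c}$.
\end{proof}

\section{Pol and Int in bounded degree}

This section contains the proof of theorem A. Let $S=o_F\dcroc{X}$ and $Y=[\pi](X)$. Fix a large integer $k$. All measures in this section take values in $\pi^{-k}o_F$. For $g\in S$, put
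\[ \mu*g=\int g([a](X))\,d\mu(a)=\sum_i\mu(c_{g,i})X^i. \]
We say that $\mu$ is \emph{$M$-good} if $\mu*g\in S+\pi^{-k}Y^MS$ for all $g\in S^{\psi=0}$. Since $X^q\in(\pi,Y)$, we have
\begin{equation}\label{XY}
\pi^{-k}X^{q(M+k)}S\subset S+\pi^{-k}Y^MS.
\end{equation}

We use two facts from lemmas 4.5 and 4.11 of \cite{BS25}. The module $S^{\psi=0}$ is stable under multiplication by $Y$, and if $g\in S^{\psi=0}$, then $g(X\oplus X')=\sum_ig_i(X)X'^i$ with $g_i\in S^{\psi=0}$. The translate of $\mu$ by $b$ sends $g$ to $\sum_i(\mu*g_i)\cdot[b](X)^i$. Hence translates of $M$-good measures are $M$-good.

For $a\in o_F$, let $W_a=[a](Y)/Y\in o_F\dcroc{Y}$.

\begin{lemm}\label{capacity}
If $M\geq k^4$, there is a monic $\Pi\in o_F\dcroc{Y}[W]$ of degree at most $cM/\log M$ such that $\Pi(W_a)\in(\pi^k,Y^M)$ for all $a\in o_F$.
\end{lemm}

\begin{proof}
Choose $t$ with $q^t\leq\sqrt M<q^{t+1}$, and let $\Pi_0=\prod_b(W-W_b)$, where $b$ runs through representatives of $o_F/\pi^t$. If $a-b\in\pi^io_F$, then $W_a-W_b$ vanishes modulo $\pi$ to order at least $q^i-1$. Summing over $b$, we find that $\Pi_0(W_a)\in(\pi,Y^{M_t})$ with $M_t=t(q-1)q^{t-1}$. The polynomial $\Pi=\Pi_0^{k+\lceil M/M_t\rceil}$ has degree at most $(k+1)\sqrt M+2M/t$, and it has the required property.
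\end{proof}

\begin{prop}\label{step}
Let $\mu$ be $M$-good, with $M\geq k^4$, and let $M'=M-\deg\Pi$.
\begin{enumerate}
\item We have $\mu(T^i)\in o_F$ for all $i\geq0$.
\item For $b\in o_F$, the image of $\mu|_{b+\pi o_F}$ under $a\mapsto(a-b)/\pi$ is $(\lfloor M'/q\rfloor-k)$-good.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that for all $g\in S^{\psi=0}$ and all $i\geq0$,
\begin{equation}\label{band}
\int g([a](X))\,W_a^i\,d\mu(a)\in S+\pi^{-k}Y^{M'}S.
\end{equation}
The product of this integral by $Y^i$ is $\mu*(gY^i)$, which lies in $S+\pi^{-k}Y^MS$. As $S/Y^iS$ has no $\pi$-torsion, \eqref{band} holds for $i<\deg\Pi$. The general case follows by reducing $W^i$ modulo $\Pi$. Taking $g(0)=1$ and $X=0$ in \eqref{band} gives (1).

For (2), we can assume that $b=0$. In the finite ring $o_F\dcroc{Y}/(\pi^k,Y^M)$, the element $W_a^{(q-1)p^t}$ is, for $t$ large, equal to $1$ if $a\in o_F^\times$ and to $0$ otherwise. By \eqref{band}, the restriction of $\mu$ to $\pi o_F$ is $M'$-good. If $\nu$ is its image under $a\mapsto a/\pi$, this says that $(\nu*g)(Y)\in S+\pi^{-k}Y^{M'}S$. Since $1,X,\dots,X^{q-1}$ is a basis of $S$ over $o_F\dcroc{Y}$, we get $\nu*g\in S+\pi^{-k}X^{M'}S$. Now apply \eqref{XY}.
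\end{proof}

\begin{proof}[Proof of theorem A]
The lower bound holds because $\deg c_{g,i}\leq i$. Let $N$ be large and let $\mu$ be integral on $\Pol^\psi_{\leq N}$. By lemma \ref{apriori}, we can assume that $\mu$ is a measure with values in $\pi^{-k}o_F$, where $k=\lceil c\log N\rceil$. By \eqref{XY}, it is $M_0$-good with $M_0=\lfloor N/q\rfloor-k$.

As long as $M_i\geq k^4$, part (2) of proposition \ref{step} produces an integer $M_{i+1}$ with
\[ (M_i/q)(1-c/\log M_i)\leq M_{i+1}\leq M_i/2. \]
Let $m$ be the last index such that $M_m\geq k^4$. We have $m\leq c\log N$ and $\log M_i\geq(m-i+1)\log2$ for $i\leq m$. Hence $k^4>M_{m+1}\geq M_0q^{-m-1}(m+2)^{-c}$, so that $q^m\geq N/(\log N)^c$.

The rescaled restrictions of $\mu$ to the cosets of $\pi^mo_F$ are all $M_m$-good. By part (1) of proposition \ref{step} and by lemma \ref{lagrange}, $\mu$ is integral on $\Int_{<q^m}$. Therefore $\Int_{<q^m}\subset\Pol^\psi_{\leq N}$.
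\end{proof}

\section{Finite flat group schemes}

Let $R$ be either $o_{\Cp}$, or a Tate algebra $o_{K'}\langle y\rangle$ where $K'\subset\Cp$ is complete and discretely valued. All our group schemes over $R$ are commutative and finite locally free. We use the following standard facts (see \cite{Far10} and the appendix of \cite{Ray74}).

The conormal module $\omega_\cG=I/I^2$ along the unit section is the cokernel of an injective map between projective modules of the same rank, and it commutes with base change. Over $o_{\Cp}$, let $\len$ denote the valuation of the Fitting ideal and let $\deg\cG=\len\omega_\cG$. A short exact sequence of group schemes gives a short exact sequence of conormal modules. A group of order $p$ has degree at most $1$. The values of the trace $\cO(\cG)\to o_{\Cp}$ have valuation at least $\deg\cG$.

A nonzero group-like element $\chi\in\cO(\cG)[1/p]$ is integral. Indeed, for the valuations defined by $\cO(\cG)$ and its tensor square, we have $v(\Delta\chi)=v(\chi)$ and $v(\chi\otimes\chi)=2v(\chi)$.

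Let $A_n=o_F/p^no_F$. A \emph{model of level $n$} is a group scheme $\cG$ such that $\cO(\cG)[1/p]$ is the group algebra $\bigoplus_{a\in A_n}R[1/p]\chi_a$. Its Hodge--Tate map is the $R$-linear map
\[ \alpha:R\otimes_{\Zp}o_F\to\omega_\cG,\qquad1\otimes a\mapsto\chi_a-1. \]

\begin{lemm}\label{coker}
If $\cG$ is a model of level $n$ over $o_{\Cp}$, then $\len\operatorname{coker}\alpha\leq4d$.
\end{lemm}

\begin{proof}
We first show that $p^2$ kills the cokernel. This is a weak form of a theorem of Fargues \cite{Far11}, and we give a proof that is valid for all $p$. Take a linear map $\omega_\cG\to\Cp/o_{\Cp}$ that kills the image of $\alpha$. Lift it to $\xi:\cO(\cG)\to\Cp$ with $\xi(1)=0$, and view $\xi$ as an element of $\cO(\cG^\vee)[1/p]$. The element $\Delta\xi-\xi\otimes1-1\otimes\xi$ is integral, and so are the values $\xi(\chi_a)$ of the function $\xi$. If $v(z)\geq2$, then $E=\exp(z\xi)$ converges and $\Delta E$ is the product of $E\otimes E$ by an integral unit. As above, $v(E)=0$. By the Cauchy inequalities in the variable $z$, $p^2\xi$ is integral. This proves the claim.

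It remains to show that $\len(\omega_\cG/p\omega_\cG)\leq2d$. Let $\cG_i$ be the closure of the $p^i$-torsion of the generic fibre. Multiplication by $p$ factors as
\[ \cG\to\cG/\cG_1\xrightarrow{u}\cG_{n-1}\to\cG, \]
where $u$ is generically an isomorphism. Hence $\len(\omega_\cG/p\omega_\cG)=\deg\cG_1+\len\operatorname{coker}u^*$.

Filter the source and the target of $u$ by the closures of a composition series of the generic fibre. By \cite{TO70}, the maps on the graded pieces have the form
\[ o_{\Cp}[T']/(T'^p-a'T')\to o_{\Cp}[T]/(T^p-aT),\qquad T'\mapsto\gamma T, \]
with $a'=\gamma^{p-1}a$. The cokernel on conormal modules has length at most $v(\gamma)\leq v(a')-v(a)$, which is the difference of the degrees. Adding up, we get
\[ \len\operatorname{coker}u^*\leq\deg\cG_{n-1}-\deg(\cG/\cG_1)\leq\deg\cG_1\leq d.\qedhere \]
\end{proof}

\begin{lemm}\label{fibre}
Let $\cG$ be a model of level $n$ over $o_{\Cp}$, and let $j\leq n$ be such that $\ker\alpha\subset p^jo_{\Cp}\otimes o_F$. If $\sum_ay_a\chi_a\in\cO(\cG)$, then $v(\sum_{a\equiv b\bmod p^j}y_a)\geq-4d$ for all $b\in o_F$.
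\end{lemm}

\begin{proof}
The quotient $\cG/\cG_j$ is a model of level $n-j$, and the image of its Hodge--Tate map is $p^j\operatorname{im}\alpha$. By lemma \ref{coker},
\[ \deg\cG_j=\deg\cG-\deg(\cG/\cG_j)\geq\len(\operatorname{im}\alpha)-\len(p^j\operatorname{im}\alpha)-4d=dj-4d. \]
The sum in the statement is $p^{-dj}$ times the trace on $\cG_j$ of $\chi_{-b}\sum_ay_a\chi_a$.
\end{proof}

\begin{prop}\label{family}
Let $\cE$ be a group scheme over $R=o_{K'}\langle y\rangle$, and let $a\mapsto\chi_a$ be an injective homomorphism from $A_n$ to the group-like elements of $\cO(\cE)$. Let $\cK$ be the kernel of the map $R\otimes o_F\to\omega_\cE$ given by $1\otimes a\mapsto\chi_a-1$. Let $j\leq n$ and let $x:R\to o_{\Cp}$ be a point such that $x(\cK)\subset p^{j+4d}o_{\Cp}\otimes o_F$.

If $\sum_ay_a\chi_a\in\cO(\cE)$ with $y_a\in R[1/p]$, then $v(\sum_{a\equiv b\bmod p^j}y_a(x))\geq-4d$ for all $b$.
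\end{prop}

\begin{proof}
The ring $R$ is regular of dimension $2$, so reflexive $R$-modules of finite type are projective. Let $\varpi$ be a uniformizer of $K'$ and let $\frp=\varpi R$. Put $\cA=\cO(\cE)\cap\bigoplus_aR[1/p]\chi_a$. We have $\cA=\cA[1/p]\cap\cA_\frp$, so $\cA$ is projective. The inclusion $\Delta\cA\subset\cA\otimes\cA$ holds after inverting $p$, and it holds at $\frp$ because $\cA_\frp$ is saturated in $\cO(\cE)_\frp$. It therefore holds over $R$, and $\cG=\operatorname{Spec}\cA$ is a model of level $n$. The kernel $\cK'$ of its Hodge--Tate map is contained in $\cK$.

The module $\omega_\cG$ is $p$-power torsion and has projective dimension at most $1$. Its only possible associated prime is thus $\frp$, and its Fitting ideal is $\varpi^kR$ for some $k$. It follows that $\cK'=\cK'[1/p]\cap\cK'_\frp$ is projective, and that $\cK'\to R\otimes o_F$ has determinant $\varpi^{k'}$ with $k'\leq k$.

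Now specialize at $x$. We have $\deg\cG_x=kv(\varpi)$, and the $o_{\Cp}$-span of $x(\cK')$ has colength $k'v(\varpi)$. This span is contained in $\ker\alpha_x$, whose colength is at least $kv(\varpi)-4d$ by lemma \ref{coker}. Hence it contains $p^{4d}\ker\alpha_x$, and lemma \ref{fibre} applies to $\cG_x$.
\end{proof}

\section{Quasi-logarithms}

A quasi-logarithm is a series $\lambda\in X\Cp\dcroc{X}$ such that $\lambda(X\oplus X')-\lambda(X)-\lambda(X')$ has bounded coefficients. Modulo bounded series, the quasi-logarithms form a vector space whose dimension is the height $d$ of $\LT$. For this fact, see \S5 of \cite{Kat81} and \cite{Col92}; the statement over $\Cp$ follows by extension of scalars. The basis and the periods below are those of Colmez \cite{Col93}.

If an embedding $\sigma$ of $F$ induces $x\mapsto x^{p^{i(\sigma)}}$ on the residue field, with $0\leq i(\sigma)<f$, let
\[ \lambda_\sigma(X)=L^\sigma(X^{p^{i(\sigma)}})=\sum_{k\geq0}\sigma(\pi)^{-k}X^{p^{i(\sigma)}q^k}. \]
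Modulo the maximal ideal, $X^{p^{i(\sigma)}}$ is an $o_F$-linear homomorphism $\LT\to\LT^\sigma$. Hence $\lambda_\sigma$ is a quasi-logarithm, and $\lambda_\sigma([a](X))-\sigma(a)\lambda_\sigma(X)$ is bounded uniformly in $a\in o_F$. The $\lambda_\sigma$ are unbounded and have distinct characters, so they form a basis. We have $|v_l(\lambda_\sigma)+l|\leq c$. The elements $\Omega_{\sigma,l}=p^l\lambda_\sigma(Z_l)$ have a limit $\Omega_\sigma$, with $v(\Omega_{\sigma,l}-\Omega_\sigma)\geq l-c$ and $\Omega_\id=0$.

Let $\bB=\bB_{\mathrm{dR}}^+/\mathrm{Fil}^2$, which contains $\overline K$ (see \cite{Fon94}). Let $\bA\subset\bB$ be the ring generated by $\bA_{\inf}$ and $o_K$. It is $p$-adically complete and $\bB=\bA[1/p]$. It surjects onto $o_{\Cp}$, with kernel $\xi\bA\simeq o_{\Cp}$ for some $\xi$. Choose lifts $\tilde\Omega,\tilde Z_l\in\bA$ and $\tilde G\in1+X\bA\dcroc{X}$ of $\Omega$, $Z_l$ and $G$. Define $\varepsilon_l\in\Cp$ and $\lambda\in X\Cp\dcroc{X}$ by
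\begin{equation}\label{deflambda}
L(\tilde Z_l)=\xi\varepsilon_l,\qquad\exp(\tilde\Omega L(X))=\tilde G(X)\,(1+\xi\lambda(X)).
\end{equation}
The series $\exp(\tilde\Omega L(X))$ is a character of $\LT$, so $\lambda$ is a quasi-logarithm. We write it as $\sum_\sigma c_\sigma\lambda_\sigma$ plus a bounded series.

\begin{lemm}\label{periods}
We have $c_\sigma\Omega_\sigma\neq0$ for $\sigma\neq\id$, and $p^l\varepsilon_l$ has a nonzero limit.
\end{lemm}

\begin{proof}
Fix a compatible system $(\epsilon_l)$ of primitive $p^l$-th roots of unity. There is a $\gamma\in F^\times$ such that $G([b](Z_l))=\epsilon_l^{\Tr_{F/\Qp}(\gamma b)}$ for all $b\in o_F$ and all $l$. Let $t=\xi t_0$ be the corresponding period, so that $t_0\neq0$. The $p^l$-th power of any lift of $\epsilon_l$ to $\bA$ is congruent to $1+t$ modulo $p^l\xi\bA$.

Evaluate the second identity in \eqref{deflambda} at $[b](\tilde Z_l)$ and raise it to the power $p^l$. Since $[p^lb](\tilde Z_l)=\xi p^lb\varepsilon_l$, we get
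\[ b\,\Omega\,p^l\varepsilon_l\equiv t_0\Tr_{F/\Qp}(\gamma b)+p^l\lambda([b](Z_l))\mod p^lo_{\Cp}. \]
The right-hand side tends to $\sum_\sigma(t_0\sigma(\gamma)+c_\sigma\Omega_\sigma)\sigma(b)$. By the linear independence of the embeddings, $c_\sigma\Omega_\sigma=-t_0\sigma(\gamma)$ for $\sigma\neq\id$, and $p^l\varepsilon_l\to t_0\gamma/\Omega$.
\end{proof}

The series $\prod_{\sigma\neq\id}\lambda_\sigma$ has coefficients in $K$, so $G_K$ acts on $\prod_{\sigma\neq\id}\Omega_\sigma$ through $\tau$. By the Ax--Sen--Tate theorem, $\Omega=\kappa\prod_{\sigma\neq\id}\Omega_\sigma$ for some $\kappa\in K$. We put
\begin{equation}\label{Omegal}
\Omega_l=\kappa\prod_{\sigma\neq\id}\Omega_{\sigma,l}\in K_l,\qquad\text{so that }v(\Omega_l-\Omega)\geq l-c.
\end{equation}

We now prove the zero estimate.

\begin{prop}\label{zero}
Let $j\geq1$, $l'\geq0$ and $l\geq l'+(d-2)j+c\log(2j)$. Let $(s_\sigma)_{\sigma\neq\id}$ be functions on $D_l$ such that $v_l(s_\sigma)\geq0$ and $v_l(\sum_{\sigma\neq\id}s_\sigma\lambda_\sigma)\geq(d-1)j-l$. Then $v_{l'}(s_\sigma)\geq j-c$ for all $\sigma\neq\id$.
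\end{prop}

\begin{proof}
If $d=2$, the sum has one term and the claim is clear. Assume that $d\geq3$, and let $k_0=dl$ and $k_1=k_0-d(d-2)j$. We work modulo $X^{p^{k_0}}$. We write $y\equiv0\bmod(p^a,X^M)$ if the coefficients of $y$ of degree $<M$ have valuation $\geq a$. After multiplying the $s_\sigma$ by $p$, they are integral, and $\sum s_\sigma\lambda_\sigma\equiv0\bmod p^{(d-1)j-l}$. Choose a root $p^{1/d}$ and let
\[ y_k=p^{k/d}\sum_{\sigma\neq\id,\ i(\sigma)\equiv k\bmod f}\sigma(\pi)^{-\lfloor k/f\rfloor}s_\sigma. \]
The $y_k$ are integral and $\sum s_\sigma\lambda_\sigma=\sum_kp^{-k/d}y_kX^{p^k}$. For $k_1\leq k<k_0$, we thus have
\begin{equation}\label{rel}
y_kX^{p^k}+\sum_{t=1}^kp^{t/d}y_{k-t}X^{p^{k-t}}\equiv0\bmod(p^j,X^{p^{k+1}}).
\end{equation}

Let $d_k=d$ if $f\nmid k$, and $d_k=d-f$ if $f\mid k$. Along the class of $k$ modulo $f$, the sequence $y$ satisfies a linear recurrence of order $d_k/f$. Its characteristic roots are the distinct units $p^{1/e}/\sigma(\pi)$. Hence:
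\begin{itemize}
\item[$(*)$] every term $y_i$ with $i\equiv k\bmod f$ is an $o_{\Cp}$-linear combination of the terms $y_{k+f},y_{k+2f},\dots,y_{k+d_k}$.
\end{itemize}
Let $\langle k\rangle\in\{0,\dots,f-1\}$ be the residue of $-k$, and put
\[ a_k=\frac{k_0-2d-k+\langle k\rangle}{d(d-2)}. \]
This sequence decreases along each class modulo $f$. We have $a_k\leq j$ for $k\geq k_1$, and $a_k\leq0$ for $k\geq k_0-d$. We prove by descending induction that for $k\geq k_1$,
\begin{equation}\label{claim}
y_k\equiv0\bmod(p^{a_k},X^{p^{k-1}}).
\end{equation}
There is nothing to prove for $k\geq k_0-d$.

\emph{The case $f\geq2$.} We prove \eqref{claim} with $X^{p^k}$ in place of $X^{p^{k-1}}$. By \eqref{rel}, it is enough to check that $p^{t/d}y_{k-t}\equiv0\bmod(p^{a_k},X^{p^{k+1}})$ for all $t\geq1$.

If $t<f$, then by $(*)$ and the induction hypothesis, $y_{k-t}$ has valuation at least $a_{k-t+d_{k-t}}$ modulo $X^{p^{k+1}}$ (and it is zero if $d_{k-t}=0$). The inequality that we need is
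\[ (d-1)t-d_{k-t}+\langle k-t\rangle\geq\langle k\rangle. \]
It is an equality for $t=1$, and the left-hand side is at least $d-1$ for $t\geq2$. If $t=f$, then $(*)$ gives the bound $a_{k+d_k}$, and we need $f(d-2)\geq d_k$. This holds because $d\geq3$ and $f\geq2$ divides $d$. If $t>f$, we use the bound already found for the class of $k-t$.

\emph{The case $f=1$.} Here $a_k=a_{k+d-2}+1/d$, and any $d-1$ consecutive terms generate all the $y_i$. We prove \eqref{claim} together with
\begin{equation}\label{claim2}
y_k\equiv0\bmod(p^{a_{k+1}},X^{p^k}).
\end{equation}
By \eqref{claim2} for $k+1$ and \eqref{claim} for $k+2,\dots,k+d-1$, all the $y_i$ are zero modulo $(p^{a_{k+d-1}},X^{p^{k+1}})$. Since $a_{k+d-1}+1/d=a_{k+1}$, \eqref{rel} gives \eqref{claim2} for $k$.

By this and by \eqref{claim} for $k+1,\dots,k+d-2$, all the $y_i$ are zero modulo $(p^{a_{k+d-2}},X^{p^k})$. The term $t=1$ of \eqref{rel} is therefore zero modulo $(p^{a_k},X^{p^k+p^{k-1}})$. So are the terms $t\geq2$, because $a_{k+d-1}+2/d\geq a_k$. This gives \eqref{claim} for $k$.

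We now use \eqref{claim} for $k_1\leq k<k_1+d$ and invert a fixed Vandermonde matrix in each class. We get $s_\sigma\equiv0\bmod(p^{j-c},X^M)$ with $M=Q^{l-(d-2)j}/p$. The terms of $s_\sigma$ of degree $\geq M$ have valuation at least $Mr(Q^{-l'}-Q^{-l})\geq j$ on $D_{l'}$.
\end{proof}

\section{Restriction to cosets}

By \eqref{restr}, passing from $\mu$ to $\mu_{a,j}$ costs at most a factor $p^{dj}$ if the disk is shrunk by $j$ levels. Our main estimate says that for $F$-valued $\mu$, the cost is bounded if the disk is shrunk by about $(d-1)j$ levels.

\begin{theo}\label{main}
Let $j\geq1$ and $l'\geq0$, and let $l$ be such that $l\geq2(d-1)j+c$ and $l\geq l'+(d-1)j+c\log(2j)$. For every measure $\mu$ and every $a\in o_F$, we have
\[ v_{l'}(\hat\mu_{a,j})\geq v_l(\hat\mu)-c. \]
\end{theo}

The proof occupies this section. Let $m=l-c_1$ and $n=(d-1)j+c_2$, where $c_1$ and then $c_2$ are large constant integers. We can assume that $l\geq2n$ and $m\geq n$, and that $l-n$ is large. The symbol $O(1)$ denotes an element whose valuation is bounded below independently of $j$, $l$, $n$ and $a$. For functions on $D_m$, this refers to $v_m$.

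Let $R$ be the ring of series in $K_l\dcroc{X}$ that converge on $D_m$ and satisfy $v_m\geq0$. It is a Tate algebra over $o_{K_l}$, since $r/Q^m\in v(K_l^\times)$. By \eqref{Omegal}, $U=\Omega_l/\Omega$ lies in $1+p^{m+2}o_{\Cp}$. For a measure $\nu$, let
\[ \nu^\sharp(X)=\nu(\exp(T\Omega_lL(X)))=\hat\nu([U](X))\in R[1/p]. \]
We have $v_i(\nu^\sharp)=v_i(\hat\nu)$ for $i\leq m$. Let $G_a=\exp(a\Omega_lL(X))\in R^\times$.

\subsection*{The group scheme}
Let $O_n=o_{K_l}\dcroc{Z'}/[p^n](Z')$. Let $\rho:o_{K_l}\to O_n$ be the $o_K$-algebra map given by $Z_l\mapsto Z_l\oplus Z'$. The points of $O_n$ are the $Z'=[\chi_\pi(g)-1](Z_l)$ with $g\in G_{K_{l-n}}$, and at such a point $\rho$ specializes to $g$.

In $O_n\otimes\Cp$, we have $\lambda_\sigma(Z_l\oplus Z')=\lambda_\sigma(Z_l)+\lambda_\sigma(Z')+O(1)$ and $p^n\lambda_\sigma(Z')=O(1)$. Since $l\geq2n$, \eqref{Omegal} gives
\[ \beta(Z'):=p^{-l}\Bigl(\frac{\Omega_l}{\rho(\Omega_l)}-1\Bigr)=-\sum_{\sigma\neq\id}\frac{\lambda_\sigma(Z')}{\Omega_{\sigma,l}}+O(1). \]
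Hence $p^n\beta$ and $\delta\beta=\beta(Z'\oplus Z'')-\beta(Z')-\beta(Z'')$ are $O(1)$. Let $z=p^lL(X)\in p^{c_1}R$. If $c_1$ is large, then $p^n\beta z$ and $z\,\delta\beta$ are divisible by $p$. We can thus define a scheme $\cE$, finite and free over $R$, by
\[ \cO(\cE)=(R\otimes O_n)\dcroc{X'}\big/\bigl([p^n](X')-\exp_{\LT}(p^n\beta z)\bigr). \]
As $\delta\beta$ is a symmetric cocycle and $\beta(0)=0$, this is a commutative group scheme for the law
\[ (Z',X')+(Z'',X'')=\bigl(Z'\oplus Z'',\ X'\oplus X''\oplus\exp_{\LT}(z\,\delta\beta)\bigr). \]

For $\Phi=\sum\Phi_iX^i\in R[1/p]$, let $\iota(\Phi)=\sum\rho(\Phi_i)(X\oplus X')^i$. We have $v(\rho(\Phi_i))\geq v(\Phi_i)-1$. Moreover $X'^{Q^n}\in\pi\cO(\cE)$, so that $v(X'^i)\geq ir/Q^m-1$. Hence $\iota$ is a well-defined ring homomorphism, and
\begin{equation}\label{iota}
\iota(R)\subset p^{-2}\cO(\cE).
\end{equation}

\begin{lemm}\label{chars}
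The group $\cE$ is killed by $p^n$. The elements $\chi_a=\iota(G_a)/G_a$ are group-like, and they define an injective homomorphism on $A_n$. For every measure $\mu$, we have
\[ \iota(\mu^\sharp)=\sum_{a\in A_n}\mu[a,n]^\sharp\cdot\chi_a. \]
\end{lemm}

\begin{proof}
The generic fibre of $\cE$ is \'etale over $D_m$, so we can argue on $\Cp$-points. Take a point $(Z',X')$ above $x\in D_m$. Let $g\in G_{K_{l-n}}$ correspond to $Z'$, and let $U_g=g(\Omega_l)/\Omega\in\tau(g)+p^{m+2}o_{\Cp}$. Put
\[ \zeta=[U_g](x\oplus X')\ominus[U](x). \]
Since a measure $\nu$ is $F$-valued, the value of $\iota(\nu^\sharp)$ at our point is $\hat\nu([U_g](x\oplus X'))=\hat\nu([U](x)\oplus\zeta)$. In particular, $\chi_a$ takes the value $G([a](\zeta))$. We have $L(X')=\beta z=(U/U_g-1)L(x)$, so that $L(\zeta)=0$ and $\zeta$ is a torsion point.

The $o_F$-module $\LT[p^\infty]$ is injective and meets the subgroup $\{v\geq1\}$ trivially. Hence there is an $o_F$-linear projection $\pr:\LT(\MM_{\Cp})\to\LT[p^\infty]$ that kills this subgroup. We have $\pr(X')\in\LT[p^n]$ and $\pr(x)\in\LT[p^l]$. The map $(Z',X')\mapsto(Z',\pr(X'))$ is an injective homomorphism from the fibre at $x$ to $\LT[p^n]^2$, which proves the first claim.

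As $\tau(g)\equiv1\bmod p^{l-n}$ and $l-n\geq n$, we find that
\[ \zeta=\pr(\zeta)=\pr(X')\oplus[\tau(g)-1](\pr(x))\in\LT[p^n]. \]
Both $\chi_\pi(g)-1$ and $\tau(g)-1$ are additive in $g$ modulo $p^l$, because $2(l-n)\geq l$. Therefore $\zeta$ is a homomorphism from the fibre at $x$ to $\LT[p^n]$. Taking $Z'=0$ shows that it is surjective. This proves the second claim. The third is the identity $\hat\mu(y\oplus\zeta)=\sum_aG([a](\zeta))\,\widehat{\mu[a,n]}(y)$.
\end{proof}

\subsection*{The Hodge--Tate map}
The module $\omega_\cE=I/I^2$ has the two generators $Z'$ and $X'$, and two relations that form a triangular matrix with diagonal $(p^n,p^n)$. Since it is killed by $p^n$, it is free over $R/p^n$ with basis $Z',X'$.

Let $\partial$ be the invariant derivation of $\LT$. Write the coefficients of $G_a=\sum_iG_{a,i}X^i$ as $G_{a,i}=h_i(Z_l)$, where $h_i\in K[Z]$ has Gauss valuation $\geq v(G_{a,i})-1$. Put
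\[ \ell_a=G_a^{-1}\sum_i(\partial h_i)(Z_l)X^i=O(1). \]
Expand $\iota(G_a)=\sum_ih_i(Z_l\oplus Z')(X\oplus X')^i$ in $Z'$ and $X'$. By the estimates that gave \eqref{iota}, the terms of order at least $2$ lie in $p^{-3}I^2$. Hence
\begin{equation}\label{cot}
\chi_a-1\equiv\ell_aZ'+a\Omega_lX'\mod p^{-3}I^2.
\end{equation}

\begin{lemm}\label{ell}
There is a function $\eta=O(1)$ on $D_m$, independent of $a$, such that
\[ \ell_a=a\eta-\varepsilon_l^{-1}\sum_{\sigma\neq\id}c_\sigma\sigma(a)\lambda_\sigma+p^l\,O(1). \]
\end{lemm}

\begin{proof}
For $b\in\bB$, let $v(b)$ be the largest integer $k$ such that $b\in p^k\bA$, and define $v_m$ on $\bB\dcroc{X}$ accordingly. It satisfies $v_m(\Phi\Phi')\geq v_m(\Phi)+v_m(\Phi')$. We view $G_a$ in $\bB\dcroc{X}$ through $K_l\subset\bB$. Since $\tilde Z_l=Z_l\oplus\xi\varepsilon_l$, we have
\[ G_a\cdot(1+\xi\varepsilon_l\ell_a)=\sum_ih_i(\tilde Z_l)X^i=O(1). \]
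Lift $U$ to $\tilde U\in1+p^{m+2}\bA$, and write $\Omega_l=\tilde\Omega\tilde U+\xi\gamma_l$ with $\gamma_l\in\Cp$. By \eqref{deflambda},
\[ G_a=\tilde G([a\tilde U](X))\cdot\bigl(1+\xi\lambda([aU](X))+\xi a\gamma_lL\bigr). \]
The series $[a\tilde U](X)=[a](X)\oplus\exp_{\LT}(a(\tilde U-1)L)$ has $v_m>0$. The first factor and its inverse therefore have $v_m\geq0$. Comparing the two formulas, we get
\[ \varepsilon_l\ell_a+\lambda([aU](X))+a\gamma_lL=O(1). \]
Now $\lambda([aU](X))=\sum_\sigma c_\sigma\sigma(a)\lambda_\sigma+O(1)$, and $|v(\varepsilon_l)+l|\leq c$ by lemma \ref{periods}. This gives the formula with $\eta=-\varepsilon_l^{-1}(c_\id+\gamma_l)L$. The case $a=1$ shows that $\eta=O(1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
After scaling $\mu$, we can assume that $0\leq v_l(\hat\mu)<1$, so that $\mu^\sharp\in R$. Let $\cK$ be as in proposition \ref{family}. Take $s=\sum_is_i\otimes b_i\in\cK$, where $(b_i)$ is a $\Zp$-basis of $o_F$, and let $s_\sigma=\sum_is_i\sigma(b_i)$.

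By \eqref{cot}, both $v_m(s_\id)$ and $v_m(\sum_is_i\ell_{b_i})$ are at least $n-c$. By lemma \ref{ell}, it follows that
\[ v_m\Bigl(\sum_{\sigma\neq\id}c_\sigma s_\sigma\lambda_\sigma\Bigr)\geq n-m-c. \]
The $c_\sigma$ are nonzero constants, and $c$ does not depend on $c_2$. Given a constant $c_3$, we can therefore choose $c_2$ so that proposition \ref{zero} applies with $(m,\,l'+j,\,j+c_3)$ in place of $(l,l',j)$. We get $v_{l'+j}(s_\sigma)\geq j+c_3-c$ for all $\sigma$, including $\sigma=\id$. If $c_3$ is large, this implies that $v_{l'+j}(s_i)\geq j+4d$ for all $i$.

The hypothesis of proposition \ref{family} thus holds at every $x\in D_{l'+j}$. By \eqref{iota} and lemma \ref{chars}, we have $p^2\sum_a\mu[a,n]^\sharp\chi_a\in\cO(\cE)$. Hence $v_{l'+j}(\mu[a,j]^\sharp)\geq-2-4d$ for all $a$. The theorem now follows from \eqref{restr}.
\end{proof}

\section{Proof of theorem B}

The lower bound is proposition \ref{lower}. For the upper bound, let $N$ be large and let $\mu$ be integral on $\Bc_{\leq N}$. By lemma \ref{apriori}, we can assume that $\mu$ is a measure with values in $p^{-H}o_F$, where $H\leq c\log N$. The coefficients of $\hat\mu$ are integral in degree $\leq N$, and they all have valuation $\geq-H$. Hence $v_{l_0}(\hat\mu)\geq0$ for some integer $l_0$ with
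\[ \log_QN-c\log\log N\leq l_0\leq\log_QN. \]

Let $c$ be the constant of theorem \ref{main}. As long as $l_i$ exceeds a large enough constant, put
\[ j_i=\Bigl\lfloor\frac{l_i-c}{2(d-1)}\Bigr\rfloor,\qquad l_{i+1}=l_i-(d-1)j_i-\lceil c\log(2j_i)\rceil. \]
We have $0\leq l_{i+1}\leq2l_i/3$, so the process stops after $O(\log l_0)$ steps. The sum $J$ of the $j_i$ satisfies
\[ l_0/(d-1)-O((\log l_0)^2)\leq J\leq l_0. \]
Note that $(\mu_{a,j})_{a',j'}=\mu_{a+p^ja',\,j+j'}$. Applying theorem \ref{main} at each step, we get $v_0(\hat\mu_{a,J})\geq-O(\log l_0)$ for all $a$. By lemma \ref{todeg}, $\mu(\Int_{<Q^{J-1}})\subset\pi^{-h}o_F$ with $h=O(\log l_0)$.

We now apply lemma \ref{clean} $h$ times. Each application lowers the exponent of $Q$ by $O(\log l_0)$. Therefore $\mu$ is integral on $\Int_{<Q^k}$ for some $k$, independent of $\mu$, such that
\[ k\geq\frac{\log_QN}{d-1}-O((\log\log N)^2). \]
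By duality, $\Int_{<Q^k}\subset\Bc_{\leq N}$. If $n$ is large and $N=\lfloor n^{d-1}\exp(C(\log\log n)^2)\rfloor$ with $C$ large enough, then $Q^k>n$, so that $s(n)\leq N$. Increasing $C$ takes care of the remaining $n\geq3$. \qed

\begin{thebibliography}{BSS26}

\bibitem[AB24]{AB24} K.~Ardakov and L.~Berger, \emph{Bounded functions on the character variety}, with an appendix by D.~Cri\c{s}an and J.~Yang, 2024; arXiv:2301.13650.

\bibitem[Ars21]{Ars21} B.~Arsovski, \emph{The $p$-adic Kakeya conjecture}, arXiv:2108.03750.

\bibitem[Ax70]{Ax70} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[BS25]{BS25} L.~Berger and J.~Sprang, \emph{Integer-valued polynomials and $p$-adic Fourier theory}, arXiv:2502.18053.

\bibitem[BSS26]{BSS26} L.~Berger, J.~Sprang and R.~Steingart, \emph{Bounded functions on the character variety for quadratic extensions of $\Qp$}, arXiv:2611.21796.

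\bibitem[Col92]{Col92} P.~Colmez, \emph{P\'eriodes $p$-adiques des vari\'et\'es ab\'eliennes}, Math. Ann. \textbf{292} (1992), 629--644.

\bibitem[Col93]{Col93} P.~Colmez, \emph{P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe}, Ann. of Math. \textbf{138} (1993), 625--683.

\bibitem[Clv26]{Clv26} U.~A.~Colovi\'c, \emph{On the ring of bounded functions on the character variety}, arXiv:2611.25162.

\bibitem[Far10]{Far10} L.~Fargues, \emph{La filtration de Harder--Narasimhan des sch\'emas en groupes finis et plats}, J. reine angew. Math. \textbf{645} (2010), 1--39.

\bibitem[Far11]{Far11} L.~Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011), 905--961.

\bibitem[Fon94]{Fon94} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

\bibitem[Kat81]{Kat81} N.~Katz, \emph{Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums}, in Automorphic forms, representation theory and arithmetic (Bombay, 1979), Tata Inst. Fund. Res., 1981, 165--246.

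\bibitem[Ray74]{Ray74} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[ST01]{ST01} P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001), 447--481.

\bibitem[TO70]{TO70} J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{3} (1970), 1--21.

\end{thebibliography}

\end{document}
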